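\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\m{\mathbb}
\def\mc{\mathcal}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Surfaces with many moduli and canonical map\\ of degree at least $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that complex surfaces of general type with canonical map of degree $7$ have a bounded number of moduli. More precisely, a family with canonical map of degree $d\geq 7$ and sufficiently many moduli has $d=8$, and its general member is birationally a double covering, branched inside fibres, of a surface with $p_g=0$ fibred in curves of genus $3$.
\end{abstract}

\section{Introduction}

Consider a minimal surface of general type $S$ whose canonical map has degree $d$ onto a surface $\Sigma$. Beauville \cite{Be} showed that $d$ is bounded. The largest possible value is $36$, and for $p_g=3$ Rito has given examples with $d=24$ \cite{Ri1} and $d=36$ \cite{Ri2}. For large invariants the bound is much smaller.

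\begin{theorem}[\cite{Be}, \cite{X2}]
If $p_g(S)>132$, then $d\leq 8$. Each of the values $d=2,4,6,8$ occurs for surfaces with arbitrarily large $p_g$.
\end{theorem}

At the top of this range two questions remain: what happens for $d=7$, and which surfaces have $d=8$. The first is part of the problem of odd degrees raised by Mendes Lopes and Pardini \cite[\S 5]{MP}. The closest result is due to Mendes Lopes, Pardini and Pignatelli \cite{MPP}: if $d=7$ and the general canonical curve is smooth, then $p_g\leq 111$. Smoothness is essential in their proof. For $d=8$ and large $p_g$, Xiao \cite{X3} proved that $q\leq 3$, and Bin \cite{Bi1,Bi2} added several series of examples to the one of Beauville.

Here we answer both questions for all families with many moduli, with no assumption on the canonical system.

\begin{theorem}\label{main}
There is a constant $N$ with the following property. Let $S$ be a general member of a family with more than $N$ moduli, and suppose that the canonical map of $S$ has degree $d\geq 7$. Then $d=8$, and:
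\begin{description}
\item{{\rm (i)}} $S$ has a fibration $f:S\to B$ of genus $5$, with $B$ rational or elliptic;
\item{{\rm (ii)}} $S$ has an involution $\iota$, with $f\circ\iota=f$, which acts freely on the general fibre $F$, and $p_g(S/\iota)=0$;
\item{{\rm (iii)}} $|K_S|$ cuts on $F$ the pullback of the Prym-canonical pencil of the genus $3$ curve $F/\iota$.
\end{description}
In particular, a family with $d=7$ has at most $N$ moduli.
\end{theorem}

The same method gives a lower bound for the part of the canonical system of a fibre that is cut out by $|K_S|$.

\begin{theorem}\label{rank}
For each $g\geq 2$ there is a constant $N_g$ with the following property. Let $S$ be a general member of a family, with more than $N_g$ moduli, of surfaces with a genus $g$ fibration over a rational or elliptic curve. Then, for a general fibre $F$, the restriction map $H^0(S,K_S)\to H^0(F,K_F)$ has rank at least $(g-1)/2$.
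\end{theorem}

\begin{corollary}\label{pencil}
If the canonical map of the general member of a family with sufficiently many moduli is composed with a pencil, then the curves of the pencil have genus $2$ or $3$.
\end{corollary}

This should be compared with Xiao's conjecture, which excludes genus $5$ for large $p_g$; see \cite{Ch,BCG}.

The main ingredient is Proposition \ref{conductor}, proved in the Appendix. It says that a quotient of small degree of $f_*\omega_{S/B}$ comes from an abelian subvariety of the Jacobian with few points of bad reduction. This subvariety has few moduli, so $S$ can be deformed while keeping it fixed. Mori's bend-and-break \cite{Mo} then produces an irregular surface fibred over $\m P^1$, which we study by taking wedge products of $1$-forms, as in \cite{X3} and \cite{CP}.

Our constants are not effective, and we do not prove that $p_g$ is bounded when $d=7$. In Section \ref{examples} we construct surfaces with $d=8$ and unbounded $p_g$ which are not of the type described in Theorem \ref{main}. Thus in that theorem ``many moduli'' cannot be replaced by ``large $p_g$''.

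\bigskip
\noindent{\bf Notation}

The ground field is $\m C$. A \emph{family} is a smooth projective family of minimal surfaces of general type over an irreducible variety $U$. Its \emph{number of moduli} is the dimension of the image of $U$ in the moduli space. A fibration has connected fibres, and its genus is that of the general fibre.

We freely shrink $U$ and replace it by finite coverings. The algebraic closure of $\m C(U)$ is isomorphic to $\m C$. Hence algebraic statements on complex surfaces apply to the geometric generic member, and the objects they provide spread out over $U$.

\section{Fibrations}\label{fibrations}

Let $f:S\to B$ be a fibration of genus $g\geq 2$ over a curve of genus $b$. The bundle $f_*\omega_{S/B}$ is nef \cite{Fu}. Its generic fibre is dual to $\Lie J$, where $J$ is the Jacobian of the generic fibre of $f$. We use three further known results.

\begin{description}
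\item{{\rm (A)}} (\cite{X3}) If $b=0$ and $f$ is not isotrivial, then $q(S)\leq (g+1)/2$.
\item{{\rm (B)}} (\cite{Fa}, \cite{De2}) Let an abelian variety of dimension $g$ over $\m C(B)$ have semistable reduction everywhere and good reduction outside $s$ points. Then its Hodge bundle has degree at most $\frac g2\max\{0,2b-2+s\}$.
\item{{\rm (C)}} (Xiao and Reid; \cite[Lemma 1]{X2}, see also \cite[\S 2]{MPP}) A non-degenerate surface in $\m P^n$, $n>9$, of degree less than $\frac43(n-2)$ is ruled by lines.
\end{description}

By Fujita's decomposition, quotients of degree $0$ of $f_*\omega_{S/B}$ are flat. The following is a substitute for quotients of positive degree.

\begin{proposition}\label{conductor}
For each $g$ there is a constant $c_g$ with the following property. Let $\mc Q\neq 0$ be a locally free quotient of $f_*\omega_{S/B}$. Then there is an abelian subvariety $A\subset J$, defined over $\m C(B)$, such that:
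\begin{enumerate}
\item $\Lie A$ contains the generic fibre of $\mc Q^\vee$;
\item $A$ has bad reduction at no more than $c_g(b+\deg\mc Q)$ points of $B$.
\end{enumerate}
\end{proposition}

We apply it to the following quotient. For a general fibre $F$, let $V\subset H^0(F,K_F)$ be the image of $H^0(S,K_S)$, and put $r:=\dim V$. Let $\mc V\subset f_*\omega_{S/B}$ be the subbundle with general fibre $V$, and let $\mc Q$ be the quotient. All sections of $f_*\omega_S$ lie in $\mc V\otimes\omega_B$, and this bundle contains $\mc O_B^r$. Therefore
\begin{equation}\label{degQ}
\deg\mc Q+(g-r)(b-1)\leq h^0(\mc Q\otimes\omega_B)\leq h^1(\mc V\otimes\omega_B)\leq rb.
\end{equation}
In particular $\deg\mc Q\leq g$ if $b\leq 1$.

\section{The proofs}\label{proofs}

In Steps 1--3 we consider a family of genus $g$ fibrations $f_u:S_u\to B_u$, $u\in U$, with $b\leq 1$ and $r<g$, having more than
$$N_g:=c_g(g+1)+3g-2$$
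moduli. We may assume that the map from $U$ to the moduli space of surfaces has finite fibres.\\

\noindent{\bf Step 1} (A fixed abelian subvariety)\\
By (\ref{degQ}) and Proposition \ref{conductor}, there are abelian subvarieties $A_u\subset J_u$, varying algebraically with $u$, such that $\Lie A_u$ contains the annihilator of $V$. In particular
\begin{equation}\label{dimA}
\dim A_u\geq g-r.
\end{equation}
They form an abelian scheme over the complement of sets $\Lambda_u\subset B_u$ of at most $c_g(g+1)$ points.

Choose a general point $x_u\in B_u\setminus\Lambda_u$, depending algebraically on $u$. The pointed curve $(B_u,\Lambda_u,x_u)$ has at most $c_g(g+1)+1$ moduli, and the fibre $f_u^{-1}(x_u)$ has at most $3g-3$. Hence through a general point of $U$ there is a curve along which both are constant.

Replacing this curve by a smooth covering $C$ of an open subset, we obtain fibrations $f_u:S_u\to B$, $u\in C$, with the same $(B,\Lambda,x)$ and the same smooth fibre $F$ over $x$. The surfaces $S_u$ are not all isomorphic. Abelian subvarieties of a fixed abelian variety are rigid, so the fibre $A_0\subset J(F)$ of $A_u$ at $x$ is independent of $u$.

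The abelian scheme over $C\times(B\setminus\Lambda)$ has trivial monodromy along $C\times\{x\}$, hence along every $C\times\{x'\}$. By the theorem of the fixed part \cite[\S 4.1]{De1}, it is constant along these curves. So it is the pullback of a polarized abelian scheme $A$ over $B\setminus\Lambda$.\\

\noindent{\bf Step 2} (Bend and break)\\
We claim that one of the following holds:
\begin{description}
\item{{\rm (a)}} for general $u\in U$, the geometric generic fibre of $f_u$ has a non-trivial automorphism inducing the identity on $A_u$;
\item{{\rm (b)}} $F$ is a fibre of a non-isotrivial fibration $X\to\m P^1$ whose Jacobians contain $A_0$ as a constant abelian subvariety.
\end{description}

Suppose that (a) fails. Since $u$ and $x_u$ were general, no non-trivial automorphism of $F$ induces the identity on $A_0$.

Let $\mc M$ be the coarse moduli space of triples consisting of a smooth curve of genus $g$, an abelian subvariety of its Jacobian with the same dimension and degree as $A_0$, and a basis of the $3$-torsion of this subvariety. It is quasi-projective, and its map to the moduli space of curves has finite fibres. Forgetting the curve gives a morphism $\mc M\to\mc A$ to a fine moduli space of polarized abelian varieties with level $3$ structure. We extend it to a projective morphism $\overline{\mc M}\to\mc A$.

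An automorphism of a polarized abelian variety which fixes the $3$-torsion is the identity. So the triples given by $(F,A_0)$ have no non-trivial automorphisms, and near them $\mc M$ is a fine moduli space.

Let $B_1\to B\setminus\Lambda$ be a connected \'etale Galois covering which trivializes $A[3]$, and let $x_1$ be a point over $x$. The fibres of the $f_u$ define a rational map
$$\rho:\overline C\times B_1\dashrightarrow\overline{\mc M},$$
where $\overline C$ is the smooth completion of $C$. Its composition with $\overline{\mc M}\to\mc A$ factors through a morphism $B_1\to\mc A$. The map $\rho$ contracts $C\times\{x_1\}$ to a point $m_0$ representing $(F,A_0)$.

Assume that $\rho$ is regular along $\overline C\times\{x_1\}$. For $x'$ near $x_1$, the complete curve $\overline C\times\{x'\}$ is mapped into an affine neighbourhood of $m_0$, so it is also contracted. Thus the generic fibres of any two $f_u$ become isomorphic over $\m C(B_1)$, by an isomorphism inducing the identity on $A$. This isomorphism is unique, so it descends to $\m C(B)$. Then the minimal surfaces $S_u$, $u\in C$, are all isomorphic, a contradiction.

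Hence $\rho$ has a point of indeterminacy on $\overline C\times\{x_1\}$. Resolve $\rho$ by blow-ups. The total transform of $\overline C\times\{x_1\}$ is connected and is not contracted, while its strict transform is contracted to $m_0$. So some exceptional curve is mapped onto a rational curve through $m_0$, contained in a fibre of $\overline{\mc M}\to\mc A$. Pulling back the universal curve near $m_0$ to the normalization of this rational curve, and completing, we get the fibration in (b).\\

\noindent{\bf Step 3} (Theorem \ref{rank} and Corollary \ref{pencil})\\
In case (a), the quotient of the fibre by the automorphism has genus at least $\dim A_0$, and at most $(g+1)/2$ by the Hurwitz formula. In case (b) we have $\dim A_0\leq q(X)\leq (g+1)/2$ by (A). Together with (\ref{dimA}), this gives in both cases
\begin{equation}\label{chain}
g-r\leq\dim A_0\leq\frac{g+1}2.
\end{equation}
This proves Theorem \ref{rank}, which is trivial if $r=g$.

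Surfaces with bounded $p_g$ have bounded $K^2$, hence a bounded number of moduli. If $p_g$ is large and $|K_S|$ is composed with a pencil, then the pencil is a fibration with $g\leq 5$ \cite{Be} and $b\leq 1$ \cite{X1}. Here $r=1$, so (\ref{chain}) gives $g\leq 3$. This proves Corollary \ref{pencil}.\\

\noindent{\bf Step 4} (The fibration)\\
Now let $S$ have canonical map of degree $d\geq 7$. As above, we may assume $p_g\geq 112$. Following Xiao \cite{X2}, we show that $S$ has a fibration with
$$5\leq g\leq 10,\ \ \ b\leq 1,\ \ \ r=2,$$
such that the pencil $V$ defines a map $F\to\m P^1$ of degree $d$.

The Bogomolov--Miyaoka--Yau inequality gives
\begin{equation}\label{bmy}
7(p_g-2)\leq 7\deg\Sigma\leq K_S^2\leq 9(p_g-q+1).
\end{equation}
Thus $\deg\Sigma<\frac43(p_g-3)$, and $\Sigma$ is ruled by lines by (C). As $\Sigma$ is neither a plane nor a quadric, there is only one line through a general point. So $\Sigma$ is the birational image of $\m P(\mc W)$, where $\mc W$ is a globally generated rank $2$ bundle of degree $\deg\Sigma$ on a smooth curve $B_0$.

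Resolve the map $S\dashrightarrow B_0$ and take the Stein factorization $S'\xrightarrow{f}B\to B_0$. Let $e$ be the degree of $B\to B_0$. The subsheaf of $f_*\omega_{S'}$ generated by global sections is the pullback of $\mc W$. By Riemann--Roch,
$$p_g\geq e(p_g-2)+2(1-b).$$
Since $b\leq q\leq(2p_g+23)/9$ by (\ref{bmy}), we get $e=1$. Hence $r=2$ and a general fibre is mapped with degree $d$ onto a line.

Let $F$ be the image in $S$ of a general fibre. Any $\lfloor(p_g-1)/2\rfloor$ lines lie in a hyperplane and $K_S$ is nef, so
$$K_SF\leq\frac{18(p_g+1)}{p_g-2}<19.$$
The index theorem gives $F^2\leq 18^2/K_S^2<1$. So the pencil has no base points, we can take $S'=S$, and $7\leq d\leq 2g-2\leq 18$.

A general section of $\mc W$ has no zeros, and $\deg\mc W>2b-2$. Therefore
$$h^1(\mc V\otimes\omega_B)\leq h^1(\mc W)\leq h^1(\mc O_B)+h^1(\det\mc W)=b.$$
Now (\ref{degQ}) gives $3(b-1)\leq b$, that is $b\leq 1$.\\

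\noindent{\bf Step 5} (Conclusion)\\
Take $N$ larger than $N_5,\ldots,N_{10}$ and than the number of moduli of any family with $p_g\leq 111$. Then Steps 1--3 apply to the fibration of Step 4. From (\ref{chain}) we get
$$g=5,\ \ \ \dim A_0=3.$$
Thus $V$ is exactly the annihilator of $\Lie A_0$. Its base divisor has degree $8-d\leq 1$.

We show that case (b) cannot occur. Otherwise $q(X)=3$ and $\Lie A_0=H^1(X,\mc O_X)$. For a smooth fibre $F_t$ of $h:X\to\m P^1$, let $V_t\subset H^0(K_{F_t})$ be the annihilator of $H^1(X,\mc O_X)$. One of these pencils is $V$, so for general $t$ the base divisor of $V_t$ has degree at most $1$.

The space $W:=H^0(X,\Omega_X^1)$ is conjugate to $H^1(X,\mc O_X)$. Hence it restricts injectively to $F_t$, and $W\cap V_t=0$. On the other hand, every $2$-form on $X$ restricts to an element of $V_t$. Indeed, its product with a class in $H^1(X,\mc O_X)$ gives a section of $R^1h_*\omega_X=\omega_{\m P^1}$, which is zero. So the wedge product defines a linear map
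$$w:\textstyle\bigwedge^2W\longrightarrow V_t.$$
For any basis $\eta_1,\eta_2,\eta_3$ of $W$ we have on $F_t$ the identity
\begin{equation}\label{quadric}
\eta_1\,w(\eta_2\wedge\eta_3)+\eta_2\,w(\eta_3\wedge\eta_1)+\eta_3\,w(\eta_1\wedge\eta_2)=0,
\end{equation}
because $\Omega^1_X$ has rank $2$.

If $w$ has rank $2$, choose the basis with $w(\eta_1\wedge\eta_2)=0$. By (\ref{quadric}), the pencils $\langle\eta_1,\eta_2\rangle$ and $V_t$ have the same moving part. Their base divisors are then linearly equivalent and of degree at most $1$, hence equal. So $V_t=\langle\eta_1,\eta_2\rangle$, which contradicts $W\cap V_t=0$.

If $w$ has rank $1$, choose the basis with $\ker w=\eta_1\wedge W$. Then (\ref{quadric}) says that a product of two non-zero forms on $F_t$ vanishes, which is absurd.

Therefore $w=0$ for general $t$, and the wedge product of any two $1$-forms on $X$ vanishes. By the Castelnuovo--de Franchis theorem, $W$ is pulled back from a curve of genus $3$. The general $F_t$ dominates this curve, so by the Hurwitz formula it is one of its finitely many \'etale double coverings. This is impossible, because $h$ is not isotrivial.

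So (a) holds. Consider the group of automorphisms of the geometric generic fibre of $f$ which induce the identity on $A$. It is non-trivial and the quotient has genus at least $3$. By the Hurwitz formula, it is generated by an involution without fixed points. Being unique, this involution is defined over $\m C(B)$, and it extends to an involution $\iota$ of the minimal surface $S$.

The invariant part of $H^1(F,\mc O_F)$ is $\Lie A_0$, so $V$ is the space of anti-invariant forms. This is the pullback of the Prym-canonical pencil of $F/\iota$. Hence $d$ is even, and $d=8$. Finally, an invariant $2$-form on $S$ restricts to zero on the general fibre, so $p_g(S/\iota)=0$. This proves Theorem \ref{main}.\qed

\section{Examples}\label{examples}

We first recall Beauville's examples \cite{Be}. Let $F$ be a curve of genus $g$ with a free involution, and let $D$ be a hyperelliptic curve of large genus. The quotient of $F\times D$ by the product of the two involutions has at least $2g(D)-1$ moduli and $r=(g-1)/2$. So Theorem \ref{rank} is sharp. For $g=5$ and general $F$ the canonical map has degree $8$, so the case described in Theorem \ref{main} occurs.

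\begin{proposition}
For each $n\geq 2$ there is a minimal surface with $p_g=4n^2$, $q=1$, $K^2=32n^2$ and canonical map of degree $8$, which is not of the type described in Theorem \ref{main}.
\end{proposition}

\begin{proof}
Let $e:C\to T$ be a double covering of an elliptic curve by a curve of genus $2$. Let $j$ be its involution and $h$ the hyperelliptic involution of $C$. Choose the origin of $T$ so that $e\circ h=-e$. On $X:=C\times C$ define
$$f(x,y):=e(x)-e(y),\ \ \ \ \sigma(x,y):=(jh(y),h(x)).$$
Then $\sigma$ has order $4$ and $f\circ\sigma=f$.

The general fibre of $f:X\to T$ is a $\m Z_2^2$-covering of $T$ branched at four points, so it has genus $5$. At its critical points $f$ has the form $x^2-y^2$. Thus $f$ is semistable with singular fibres, and is not isotrivial.

Since $q(X)=4$ and $\chi(\mc O_X)=1$, we have $f_*\omega_X=\mc O_T^3\oplus\mc V$, with $\mc V$ of rank $2$ and degree $1$. The fibre of $\mc V$ consists of the forms anti-invariant under both $j\times 1$ and $1\times j$. It is the pullback of a complete pencil of degree $2$ on $T$, so it defines a map of degree $8$. The automorphism $\sigma$ preserves $\mc V$. On $H^0(\Omega^1_X)/f^*H^0(K_T)$, hence on $\mc O_T^3$, it has eigenvalues $-1,i,-i$.

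For non-trivial $\xi\in{\rm Pic}^0(T)$ we have $e^*\xi\not\cong\mc O_C$, so $h^1(\omega_X\otimes f^*\xi)=0$ by the K\"unneth formula. Also $h^1(f_*\omega_X)=3$. Hence $h^1(\mc V\otimes\xi)=0$ for all $\xi\in{\rm Pic}^0(T)$, and $\mc V$ is stable.

Pull $f$ back by multiplication by $4n$ on $T$, and let $\tau$ be a translation of order $4$ of the new base. The automorphism $(\sigma,\tau)$ generates a free action of $\m Z_4$. The quotient $S$ has ample canonical class, $K^2=32n^2$ and $\chi=4n^2$.

The direct image of $\omega_S$ on the elliptic curve $T/\tau$ is the sum of three non-trivial torsion line bundles and a semistable bundle of rank $2$ and degree $4n^2$. The latter is very ample, having slope greater than $2$. So $p_g=4n^2$, $q=1$, and the canonical map has degree $8$ onto an elliptic scroll.

If $S$ were as in Theorem \ref{main}, the fibration in that theorem would be the one given by the ruling of the scroll. The Jacobian of $F/\iota$ would then be isogenous to the fixed abelian threefold ${\rm Pic}^0(X)/f^*{\rm Pic}^0(T)$. There would be only countably many possibilities for $F$, and $f$ would be isotrivial.
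\end{proof}

\appendix
\section*{Appendix}

Here we prove Proposition \ref{conductor}. We start with a form of Stokes' theorem. For Hodge metrics, statements like (i) below go back to Koll\'ar \cite{Ko}.

Let $X$ be a projective manifold of dimension $n$, let $\Delta$ be an effective divisor, and put $X^\circ:=X\setminus\Delta$. Let $L:=-\log\|s_\Delta\|^2$, for a smooth metric such that $L\geq 2$. Call a smooth semipositive $(1,1)$-form on $X^\circ$ \emph{moderate}, of class $[\beta]$, if it equals $\beta+dd^cu$ with $\beta$ smooth and closed on $X$ and $u=O(\log L)$.

\begin{lemma}\label{stokes}
Let $R$ be a product of $n-1$ moderate forms.
\begin{description}
\item{{\rm (i)}} If $\Theta$ is moderate, or is a smooth closed $(1,1)$-form on $X$, then $\int_{X^\circ}R\wedge\Theta$ is the intersection number of the corresponding classes.
\item{{\rm (ii)}} Let $v$ be a smooth function with compact support in an open set $\Omega\subset X$. Let $\psi$ be a bounded smooth function on $\Omega\cap X^\circ$ with $d\psi\wedge R=0$. Then $\int\psi R\wedge dd^cv=0$.
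\end{description}
\end{lemma}

\begin{proof}
Suppose first that $R$ has finite mass. For $k\geq 2$ take a smooth convex function $\theta$ with $|\theta'|\leq 2$, $\theta''\geq 1/k$ on $[k,2k]$, and $\theta=0$ on $[3k,\infty)$. Then $\theta(L)$ has compact support in $X^\circ$, so $\int R\wedge dd^c\theta(L)=0$. As $dd^cL$ extends smoothly to $X$, this gives
$$\int_{k\leq L\leq 2k}R\wedge dL\wedge d^cL=O(k).$$

Put $\chi_k:=\chi(L/k)$, where $\chi$ is smooth, non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\int|R\wedge dd^c\chi_k|=O(1/k)$. Hence, for $u=O(\log L)$,
$$\int\chi_kR\wedge dd^cu=\int uR\wedge dd^c\chi_k\longrightarrow 0.$$
The same computation with $\psi R$ and $v$ gives (ii). By monotone convergence, it also gives $\int R\wedge(\beta+dd^cu)=\int R\wedge\beta$ for a moderate form $\beta+dd^cu$.

Now start with a product of K\"ahler forms and replace the factors by moderate forms, one at a time. Every real closed smooth $(1,1)$-form is a difference of K\"ahler forms, so we obtain by induction both the finiteness of the mass and (i).
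\end{proof}

\noindent{\bf Step 1} (A statement on abelian varieties)\\
Fix integers $g,\delta,n_0$. A \emph{datum} consists of:
\begin{description}
\item{$\cdot$} a curve $B$ of genus $b$, and an abelian variety $J$ of dimension $g$ over $\m C(B)$ with a polarization of degree $\delta$;
\item{$\cdot$} a connected Galois covering $\pi:B'\to B$, with group $G$ of order at most $n_0$, over which $J[3]$ is constant;
\item{$\cdot$} a $G$-equivariant locally free quotient $Q'\neq 0$ of the Hodge bundle $E'$ of $J$ over $B'$.
\end{description}
By Raynaud's criterion $J$ is semistable over $B'$, and $\deg Q'\geq 0$. Let $t$ be the number of points of $B'$ whose stabilizer acts non-trivially on the fibre of $Q'$.

\medskip
\noindent{\it Claim. There is $c=c(g,\delta,n_0)$ such that, for every datum, $J$ has an abelian subvariety $A$ over $\m C(B)$ with at most $c(b+\deg Q'+t)$ points of bad reduction and with $Q'^\vee\subset\Lie A$ generically.}
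\medskip

This implies Proposition \ref{conductor}. Indeed, let $B'$ be the smallest covering which trivializes the $3$-torsion of the Jacobian, so that $G\subset{\rm GL}_{2g}(\m Z_3)$, where $\m Z_3=\m Z/3\m Z$. Semistable reduction gives an equivariant inclusion $E'\subset\pi^*f_*\omega_{S/B}$. Let $Q'$ be the image of $E'$ in $\pi^*\mc Q$. At a point where $Q'=\pi^*\mc Q$, the stabilizer acts trivially on the fibre. So $\deg Q'+t\leq|G|\deg\mc Q$.\\

\noindent{\bf Step 2} (Induction)\\
Let $\mc A$ be the fine moduli space of abelian varieties of dimension $g$ with a polarization of degree $\delta$ and a basis of the $3$-torsion. Let $\mc G\to\mc A$ be the Grassmann bundle of non-zero quotients $E\to Q$ of the Hodge bundle. The finite group ${\rm GL}_{2g}(\m Z_3)$ acts on $\mc G$ and on the universal family. A datum gives a homomorphism $G\to{\rm GL}_{2g}(\m Z_3)$ and an equivariant map $\mu:B'\dashrightarrow\mc G$.

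We prove the Claim for the data with image in a closed set $Y\subset\mc G$, by induction on $g$ and by Noetherian induction on $Y$. So we may assume that $Y$ is irreducible, and we may discard the data with image in any fixed proper closed subset of $Y$. We discard the singular locus of $Y$ and the sets $Y\cap\gamma Y\neq Y$. Then $G$ maps to the stabilizer $\Gamma$ of $Y$.

Let $\Pi$ be the group of pairs formed by an element of $\Gamma$ and a lift of it to the universal covering of the smooth locus of $Y$. It is an extension of $\Gamma$ by the fundamental group. It acts on the first rational cohomology group $H$ of the fibres, preserving the polarization $\langle\ ,\ \rangle$. For $y$ in the universal covering, let
$$U_y\subset E_y=H^{1,0}_y\subset H_{\m C}$$
be the orthogonal complement in $E_y$ of $\ker(E_y\to Q_y)$, for the flat Hermitian form $i\langle u,\overline{u'}\rangle$. It depends real-analytically on $y$.

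The representation $H$ is semisimple \cite[\S 4.2]{De1}. Its isotypic components are subvariations of Hodge structure. Indeed, by the theorem of the fixed part the Hodge circle acts on ${\rm End}_\Pi(H)_{\m R}$, and being connected it fixes the central idempotents. Let $H'$ be the smallest sum of isotypic components with $U_y\subset H'_{\m C}$ for all $y$.

Suppose that $H'\neq H$. The decomposition $H=H'\oplus H'^\perp$ gives a $\Gamma$-invariant abelian subscheme of dimension less than $g$, whose Lie algebra contains $Q^\vee$. For each datum we get an abelian subvariety of $J$ over $\m C(B)$, with polarization of a fixed degree. Its Hodge bundle over $B'$ is a direct summand of $E'$ and has $Q'$ as a quotient. We conclude by induction on $g$.

So assume $H'=H$. Then:
\begin{description}
\item{$(*)$} an element of $\Pi$ which fixes $U_y$ pointwise, for all $y$ in a non-empty open set, acts trivially on $H$.
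\end{description}
In fact, by analyticity it fixes every $U_y$. Since $\Pi$ permutes these subspaces, the normal subgroup generated by the element also fixes them. The invariants of a normal subgroup form a sum of isotypic components, which must be $H$.\\

\noindent{\bf Step 3} (Curvature)\\
Choose a smooth projective $\Gamma$-equivariant model $\overline Y$ of $Y$ with simple normal crossings boundary. The local monodromies are quasi-unipotent and trivial modulo $3$, hence unipotent. Denote again by $E$ the canonical extension of the Hodge bundle. After equivariant blow-ups, we may assume that $Q$ extends to a locally free quotient of $E$.

Let $\Delta$ be the union of the boundary components with non-trivial monodromy. The variation of Hodge structure extends to $Y^\circ:=\overline Y\setminus\Delta$. After discarding a closed set, each datum gives an equivariant morphism $\mu:B'\to\overline Y$ with $\mu^*E=E'$ and $\mu^*Q=Q'$.

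Put $n:=\dim Y$, $\lambda:=\det E$ and $P:=\det Q$. These line bundles are nef \cite{Ka}. The curvature forms of their Hodge metrics are semipositive, and they are moderate by the norm estimates of \cite{CKS}. The form of $\lambda$ is the pullback of the Siegel metric, and the form $\omega$ of $P$ is positive on the fibres of $\mc G\to\mc A$. So their sum is positive at a general point. By Lemma \ref{stokes}, $\lambda+P$ is big.

Let $\nu$ be the maximal rank of $\omega$. By Lemma \ref{stokes}, $P^\nu\alpha^{n-\nu}>0$ for every K\"ahler class $\alpha$, and every product of $P^{\nu+1}$ with divisor classes has degree zero.

Up to a positive constant, $\omega(v,\bar v)$ is the sum of the squared norms of two maps in the direction $v$: the Kodaira--Spencer map restricted to $U_y$, and the second fundamental form of $\ker(E\to Q)$ in $E$. The first is the derivative of $y\mapsto U_y\subset H_{\m C}$ along $v$. The adjoint of the second is, up to sign, its derivative along $\bar v$. Therefore:
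\begin{description}
\item{$(**)$} the differential of $y\mapsto U_y$ vanishes on $\ker\omega$.
\end{description}

\noindent{\bf Step 4} (The special loci)\\
Call $Z\subset\overline Y$ \emph{special} if it is either
\begin{description}
\item{{\rm (I)}} a component of the fixed locus of an element $\gamma\neq 1$ of $\Gamma$, which meets $Y^\circ$ and along which $\gamma$ acts trivially on $Q$; or
\item{{\rm (II)}} a component of $\Delta$.
\end{description}
There are finitely many special loci, and they are smooth. In case (I), the lift of $\gamma$ fixing a point over $Z\cap Y^\circ$ fixes $U_y$ for the nearby $y\in Z$. It acts non-trivially on $H$, as one sees modulo $3$. So $Z\neq\overline Y$ by $(*)$.

Let $X$ be the blow-up of $\overline Y$ along a special locus $Z$, and let $D\subset X$ be the divisor over $Z$. We show that, if $\nu<n$, then
\begin{equation}\label{vanishing}
P^\nu\alpha^{n-\nu-1}D=0
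\end{equation}
for every K\"ahler form $\alpha$ on $X$.

\medskip
\noindent{\it Case} (I). Suppose that $\omega|_Z$ has rank $\nu$ at some point of $Z\cap Y^\circ$. Near this point the closed form $\omega$ has constant rank, so $\ker\omega$ is a foliation. It is transverse to $Z$, so the leaves through $Z$ fill a neighbourhood. By $(**)$ the lift of $\gamma$ fixes $U_y$ on this neighbourhood, which contradicts $(*)$. Hence $\omega^\nu|_D=0$, and (\ref{vanishing}) follows from Lemma \ref{stokes} applied to $D$.

\medskip
\noindent{\it Case} (II). Here $X=\overline Y$ and $D=Z$. The logarithm $\mathfrak n\neq 0$ of the monodromy around $D$ is a single-valued flat endomorphism on $\Omega\cap Y^\circ$, for some neighbourhood $\Omega$ of $D$. In weight one, the real symmetric form $\langle x,\mathfrak nx'\rangle$ is semidefinite with kernel $\ker\mathfrak n$. Define
$$\varphi(y):=\Big|\sum_j\langle u_j,\mathfrak n\overline{u_j}\rangle\Big|,$$
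where the $u_j$ form an orthonormal basis of $U_y$. This real-analytic function on $\Omega\cap Y^\circ$ has three properties.
\begin{description}
\item{$\cdot$} It is positive almost everywhere. This follows from $(*)$, since $\varphi(y)=0$ if and only if $\mathfrak nU_y=0$.
\item{$\cdot$} It satisfies $d\varphi\wedge\omega^\nu=0$. Indeed, $d\varphi$ vanishes on $\ker\omega$ by $(**)$, and this kernel has real codimension at most $2\nu$.
\item{$\cdot$} It tends to $0$ uniformly as $y$ approaches $D$. By the Schwarz lemma on punctured discs transverse to $D$, the distance by which $1+\mathfrak n$ moves the period point tends to $0$ uniformly. Hence so does the Hodge norm of $\mathfrak n$.
\end{description}

Put $R:=\omega^\nu\wedge\alpha^{n-\nu-1}$. Take smooth functions $\theta_k$ with $\theta_k(x)=x$ for $x\geq -k$, and constant near $-\infty$. The smooth forms
$$\Theta_k:=c_1(D,\|\cdot\|)+dd^c\theta_k(\log\|s_D\|^2)$$
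represent $D$ and are supported in $\{\|s_D\|^2\leq e^{-k}\}$. Fix $k$ such that this set lies in $\Omega$. For $l>k$ we have $\Theta_k-\Theta_l=dd^cv$, with $v$ smooth and compactly supported in $\Omega$.

Let $\psi_\epsilon:=1-\chi(\varphi/\epsilon)$, with $\chi$ as in the proof of Lemma \ref{stokes}. Then $d\psi_\epsilon\wedge R=0$, and $\psi_\epsilon$ vanishes on the support of $\Theta_l$ for large $l$. By Lemma \ref{stokes}(ii),
$$\int\psi_\epsilon R\wedge\Theta_k=\int\psi_\epsilon R\wedge\Theta_l=0.$$
As $\epsilon\to 0$, the function $\psi_\epsilon$ tends to $1$ almost everywhere. Dominated convergence gives $\int R\wedge\Theta_k=0$, which is (\ref{vanishing}).\\

\noindent{\bf Step 5} (Conclusion)\\
Fix a rational number $\epsilon>0$ and a special locus $Z$, with $X$ and $D$ as above. Since $\lambda+P$ is big, there is an ample $\m Q$-divisor $M_0$ on $X$ such that $\epsilon(\lambda+P)-M_0$ is $\m Q$-linearly equivalent to an effective divisor. Choose $M_1$ with $M_1$ and $M_1+D$ very ample, and put $M:=mP+M_0$.

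We count sections as in the proof of Siu's bigness criterion. For sufficiently divisible $k$,
$$h^0(k(M-D))\geq h^0(kM)-\sum_{j=0}^{k-1}h^0(D,kM-jD)\geq h^0(kM)-k\,h^0(D,k(M+M_1)).$$
So the volume of $M-D$ is at least
$$M^n-n(M+M_1)^{n-1}D.$$
As a polynomial in $m$, the first term has degree $\nu$ and positive leading coefficient. The second has degree less than $\nu$: this is clear if $\nu=n$, and follows from (\ref{vanishing}) otherwise. Hence $M-D$ is big for large $m$, and a multiple of
$$(m+\epsilon)P+\epsilon\lambda-D$$
is linearly equivalent to an effective divisor.

We discard $Z$ and the image of this divisor. For the remaining data, $\mu^{-1}(Z)$ has at most $(m+\epsilon)\deg Q'+\epsilon\deg E'$ points. Doing this for all special loci, with $\epsilon$ small enough, we find a constant $c'$ such that at most
$$c'\deg Q'+\frac{\deg E'}{gn_0}$$
points of $B'$ are mapped to special loci.

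Let $s$ be the number of points of bad reduction of $J$. Let $x$ be one of them and $x'\in B'$ a point over it. If $\mu(x')\notin\Delta$, then the monodromy at $x$ is given by a generator of the stabilizer of $x'$. Its image $\gamma\in\Gamma$ is therefore non-trivial, and it fixes $\mu(x')$. Either $\gamma$ acts non-trivially on the fibre of $Q'$ at $x'$, or $\mu(x')$ lies in a special locus of type (I). Thus
$$s\leq t+c'\deg Q'+\frac{\deg E'}{gn_0}.$$

The smallest covering of $B$ which trivializes $J[3]$ is unramified outside the $s$ bad points. Applying (B) on it, we get $\deg E'\leq\frac12gn_0(2b+s)$. Therefore
$$s\leq 2(t+c'\deg Q'+b),$$
and the Claim holds for these data with $A=J$.\qed

\end{document}
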